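# Weak KAM phases in the WKB method: strong convergence, arbitrary concentration, and semiconvex potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paul and Zanelli proved that WKB states with a weak KAM phase have monokinetic Wigner measures under the Schrödinger evolution. They assumed that the potential is smooth and that the limiting density is absolutely continuous with respect to a projected Mather measure. We remove the assumption on the density and replace smoothness by semiconvexity, so the force may be discontinuous on a dense set. For every fixed $L^2$ amplitude we also prove that the wave function itself is approximated in $L^2$ by a single WKB term at all positive times. This property characterizes weak KAM solutions of positive type among Lipschitz phases. Both propagation results fail for $C^{1,\alpha}$ potentials, for every $\alpha<1$.

## 1. Introduction

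### 1.1 Setting

Let $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$ and $H(x,\xi)=\frac12|\xi|^2+V(x)$, with $V$ periodic. We identify curves and periodic sets in $\mathbb R^n$ with their projections to $\mathbb T^n$. Unless stated otherwise, **$V$ is only assumed semiconvex**: $V+\frac\kappa2|x|^2$ is convex for some $\kappa\ge0$. Such a $V$ is Lipschitz, and $\partial V$ denotes its subdifferential.

Fix $P\in\mathbb R^n$ and $E\in\mathbb R$. A *phase* is a function $S(x)=P\cdot x+v(x)$ with $v$ periodic and Lipschitz. We write $u=\nabla S$ wherever the gradient exists. Put
$$\mathcal A(q)=\int\Big(\tfrac12|\dot q|^2-V(q)+E\Big)dt .$$
The phase $S$ is a *weak KAM solution of positive type* with energy $E$ if the following two conditions hold.

* *Domination:* $S(q(t_1))-S(q(t_0))\le\mathcal A(q)$ for every absolutely continuous $q:[t_0,t_1]\to\mathbb R^n$.
* Every point is the origin of a *ray*, that is, a curve $\gamma:[0,\infty)\to\mathbb R^n$ giving equality on every compact interval.

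Such solutions exist for every $P$, with $E=\bar H(P)$. See [F] for smooth $V$; the general case follows by mollifying $V$ and using compactness. A phase $S$ is of negative type when $-S$ is of positive type. Complex conjugation transfers all our results to negative type, with time reversed.

Let $H_\hbar=-\frac{\hbar^2}2\Delta+V$ and $U_\hbar(t)=e^{-itH_\hbar/\hbar}$ act on $e^{iP\cdot x/\hbar}L^2(\mathbb T^n)$. This space is $L^2(\mathbb T^n)$ when $P/\hbar\in\mathbb Z^n$, as in [PZ]. We let $\hbar\to0$ along an arbitrary sequence.

For $\phi\in C_c^\infty(\mathbb T^n\times\mathbb R^n)$ write $\phi(x,\xi)=\int\hat\phi(x,z)e^{iz\cdot\xi}dz$ and $[\phi]_k=\int(1+|z|)^k\sup_x|\hat\phi(x,z)|\,dz$. The Wigner distribution of $\psi$ is
$$W_\psi(\phi)=\langle\psi,\mathrm{Op}(\phi)\psi\rangle=\int_{\mathbb T^n}\!\int_{\mathbb R^n}\hat\phi(x,z)\,\psi(x+\tfrac{\hbar z}2)\,\overline{\psi(x-\tfrac{\hbar z}2)}\,dz\,dx .$$
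Here $\mathrm{Op}$ is the Weyl quantization, and $\|\mathrm{Op}(\phi)\|\le[\phi]_0$. Limits of Wigner distributions as $\hbar\to0$ are called Wigner measures.

Amplitudes $a_\hbar\in H^1(\mathbb T^n;\mathbb C)$ are *admissible* if $\|a_\hbar\|_2=1$ and $\hbar\|a_\hbar\|_{H^1}\to0$.

### 1.2 Previously known results

**Weak KAM phases.** Paul and Zanelli [PZ] take $V\in C^\infty$ and admissible $a_\hbar\ge0$ with $a_\hbar^2dx\rightharpoonup m$. They assume $m\ll\sigma_P$, where $\sigma_P$ is a projected Mather measure. They prove that the Wigner measure of $U_\hbar(t)(a_\hbar e^{iS/\hbar})$ is $\delta(\xi-u(x))\,m_t(dx)$, and they compute $m_t$.

Zanelli [Z2] treats smooth $V$, $P=0$, and absolutely continuous $m$ whose support consists of differentiability points of $S$. He notes that absolute continuity is not needed to identify the initial measure. See also [Z1].

**Rough phases.** Lions and Paul [LP] identify the Wigner measure of $ae^{iS/\hbar}$ for fixed $a\in L^2$ and $S\in W^{1,1}_{\rm loc}$. They prove transport by the Hamiltonian flow for $V\in C^{1,1}$, and the Liouville equation for $V\in C^1$.

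Bardos, Golse, Markowich and Paul [BGMP] describe the transported measure for $S\in C^1$ with $D^2S$ locally in the Lorentz space $L^{n,1}$. They raise the question of obtaining information on the wave function itself at low regularity.

**Rough potentials.** For $\nabla V\in BV$, the classical limit is proved in [AFFGP] for random initial data satisfying a non-concentration condition in the mean. Results for individual data with discontinuous force are known when the singularity is structured: conical [FGL, C], or conormal to a smooth hypersurface [GW].

### 1.3 New results

Let $S$ be of positive type. Define
$$\Gamma=\overline{\{(x,u(x))\}},\qquad K_s=\{\gamma(s):\gamma\text{ a ray}\},\qquad K=\bigcup_{s>0}K_s .$$
We show in §2 that $K$ has full Lebesgue measure and that $S$ is differentiable on $K$. Exactly one ray $t\mapsto X_t(x)$ starts at each $x\in K$. The map $X_t:K\to K$ is injective, and bi-Lipschitz on each $K_s$. Hence
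$$(\mathcal T_ta)(X_t(x))=|\det DX_t(x)|^{-1/2}a(x),\qquad \mathcal T_ta=0\ \text{ outside }X_t(K),$$
defines an isometry of $L^2(\mathbb T^n)$. Here $DX_t$ is the approximate differential.

**Theorem 1 (arbitrary concentration).** *Let $V$ be semiconvex, $S$ of positive type, and $a_\hbar$ admissible. Suppose $|a_\hbar|^2dx\rightharpoonup m$, where $m$ is any probability measure. Put $\psi_\hbar(t)=U_\hbar(t)(a_\hbar e^{iS/\hbar})$.*

*(a) One has*
$$\Big|W_{\psi_\hbar(0)}(\phi)-\int\phi(x,u(x))|a_\hbar|^2dx\Big|\le C[\phi]_2\,\hbar\|a_\hbar\|_{H^1}.$$
*The initial Wigner measures of admissible families are exactly the probability measures on $\Gamma$.*

*(b) Every subsequence has a further subsequence, and a probability measure $\Pi$ on rays with $\gamma(0)$ of law $m$, such that*
$$W_{\psi_\hbar(t)}(\phi)\to\int\phi(\gamma(t),\dot\gamma(t))\,d\Pi(\gamma)$$
*locally uniformly in $t\ge0$. For every $t>0$ the limit is monokinetic, $\mu_t=\delta(\xi-u(x))\,m_t(dx)$. Moreover $m_t(K_t)=1$ and $m_{t+t'}=(X_{t'})_\#m_t$ for $t'\ge0$.*

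*(c) Suppose that $m$-almost every $x$ is the origin of only one ray $t\mapsto X_t(x)$. Then the whole sequence converges, and $\mu_t=\delta(\xi-u(x))\,(X_t)_\#m$ for all $t\ge0$. This applies if $m(K)=1$, or if $V\in C^{1,1}$ and $S$ is differentiable $m$-almost everywhere.*

*(d) If $V\in C^\infty$, then for all $t\ge0$,*
$$\Big|W_{\psi_\hbar(t)}(\phi)-\int\phi\big(X_t(x),u(X_t(x))\big)|a_\hbar|^2dx\Big|\le C_\phi\, e^{Ct}\,\hbar\|a_\hbar\|_{H^1}.$$

By (a), the initial measure need not be monokinetic when $m$ charges the singular set of $S$. By (b), it becomes monokinetic immediately.

The theorem of [PZ] is a special case of (c). For smooth $V$, orbits of the Mather set give equality in the domination inequality on all of $\mathbb R$ [F]. So $\operatorname{supp}\sigma_P\subset K$, and on this set $X_t$ is an invertible flow preserving $\sigma_P$. For $m=g\sigma_P$ we get their formula $m_t=(g\circ X_{-t})\sigma_P$.

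The next theorem concerns the wave function, including its phase. On $L^2(\mathbb T^n)$ consider the unitary group
$$G_\hbar(t)=e^{-i(S-Et)/\hbar}\,U_\hbar(t)\,e^{iS/\hbar}.$$

**Theorem 2 (strong WKB approximation).** *Let $V$ be semiconvex and $S$ of positive type. For every $a\in L^2(\mathbb T^n)$ and $T<\infty$,*
$$\sup_{0\le t\le T}\big\|U_\hbar(t)(ae^{iS/\hbar})-(\mathcal T_ta)\,e^{i(S-Et)/\hbar}\big\|_2\longrightarrow0 .$$
*For $t>0$, $G_\hbar(-t)a$ converges weakly to $\mathcal T_t^*a$. It converges strongly if and only if $a=0$ almost everywhere outside $X_t(K)$.*

**Theorem 3 (converse and sharpness).**

*(a) Let $V$ be semiconvex, $S$ any phase, and $E\in\mathbb R$. If $G_\hbar(t)1$ converges in $L^2$, locally uniformly in $t\ge0$, then $S$ is a weak KAM solution of positive type with energy $E$. It converges locally uniformly in $t\in\mathbb R$ if and only if $S$ is a $C^{1,1}$ solution of $H(x,\nabla S)=E$.*

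*(b) For each $\alpha\in(0,1)$ there are $V\in C^{1,\alpha}(\mathbb T)$ and $S$ of positive type with the following properties. The family $G_\hbar(t)1$ fails to converge in $L^2$ for some $t>0$. Also, some admissible family has, at a positive time, a Wigner measure not carried by $\Gamma$.*

The proof of Theorem 1 uses the following propagation theorem, which makes no assumption on the singular set of $V$.

**Theorem 4.** *Let $V$ be semiconvex. Let $\psi_\hbar(t)=U_\hbar(t)\psi_\hbar(0)$ be normalized, and suppose $W_{\psi_\hbar(0)}$ converges to a compactly supported probability measure $\mu_0$. Then there is a probability measure $\Pi$ on $C^{1,1}$ solutions of*
$$-\ddot q(t)\in\partial V(q(t))\quad\text{for a.e. }t\ge0\tag{1}$$
*such that, along a subsequence, $W_{\psi_\hbar(t)}(\phi)\to\int\phi(q(t),\dot q(t))\,d\Pi(q)$ locally uniformly in $t\ge0$.*

To my knowledge, Theorems 1(a,b), 2 and 3(a) are new even for smooth $V$. No rate is claimed in Theorem 2, and $\Pi$ is not claimed to be unique outside case 1(c).

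### 1.4 Standard tools

Fix a radial mollifier $0\le\eta\in C_c^\infty(B_1)$ of mass one, positive on $\bar B_{1/2}$. Write $f_\delta$ for the mollification of $f$ at scale $\delta$. Besides the basic properties of Wigner measures [LP], we use three facts.

* **Convex analysis** [R, §§23–25]. For semiconvex $f$, the map $\partial f$ is upper semicontinuous, with compact convex values. The directional derivative is $f'(x;y)=\max_{p\in\partial f(x)}p\cdot y$. The set $\partial f(x)$ is the convex hull of the limits of $\nabla f(x_k)$ as $x_k\to x$.
* **Friedrichs' lemma** [DL, Lemma II.1]. If $w$ is a Lipschitz vector field, then $(\operatorname{div}(wb))_\delta-\operatorname{div}(wb_\delta)\to0$ in $L^2$, uniformly for $b$ in compact subsets of $L^2$.
* **Superposition principle** [AGS, Theorem 8.2.1]. Suppose a narrowly continuous curve of probability measures $\mu_t$ solves a continuity equation whose Borel velocity field is in $L^2(\mu_t\,dt)$. Then $\mu_t$ is the time-$t$ marginal of a probability measure on integral curves. This applies on $\mathbb T^n\times\mathbb R^n$ by embedding, and on $[0,\infty)$ by gluing bounded intervals.

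## 2. Rays

In this section $S$ is of positive type. Lemmas 1 and 2 adapt standard weak KAM arguments [F] to semiconvex $V$. The volume argument in Lemma 2 is familiar from one-sided Lipschitz flows [BJM, LS].

Put $\lambda=1+\kappa$. For a ray $\gamma$, which is $C^{1,1}$ by part (a) below, define
$$\Sigma(t,h)=S(\gamma(t)+h)-S(\gamma(t))-\dot\gamma(t)\cdot h,$$
$$R(t,h)=V(\gamma(t)+h)-V(\gamma(t))+\ddot\gamma(t)\cdot h .$$

**Lemma 1.**

*(a) Every ray is $C^{1,1}$ and solves (1). In particular $R(t,h)\ge-\frac\kappa2|h|^2$.*

*(b) $\Sigma(t,h)\ge-\frac\lambda2|h|^2$ for $t\ge0$, and $\Sigma(t,h)\le C_s|h|^2$ for $t\ge s>0$.*

*(c) $S+\frac\lambda2|x|^2$ is convex. The set $\Gamma$ consists of the initial data $(\gamma(0),\dot\gamma(0))$ of rays, and $H=E$ on $\Gamma$. Also $\partial S(x)=\operatorname{conv}\Gamma_x$, where $\Gamma_x$ is the fibre of $\Gamma$ over $x$.*

*(d) If $\gamma(0)\in K_s$, then $\int_0^TR(t,h)\,dt\le C_s|h|^2$ for all $T$ and $h$.*

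*Proof.* (a) Choose a measurable selection $F(t)\in\partial V(\gamma(t))$. For $\zeta\in H^1([t_0,t_1])$, semiconvexity gives
$$\mathcal A(\gamma+\zeta)\le\mathcal A(\gamma)+\int(\dot\gamma\cdot\dot\zeta-F\cdot\zeta)+\tfrac12\int(|\dot\zeta|^2+\kappa|\zeta|^2).$$
A ray minimizes $\mathcal A$ with fixed endpoints. Replacing $\zeta$ by $\pm\epsilon\zeta$ shows that the linear term vanishes for $\zeta\in H^1_0$. Thus $\ddot\gamma=-F$.

(b) Integration by parts now gives, for every $\zeta\in H^1([t_0,t_1])$,
$$0\le\mathcal A(\gamma+\zeta)-\big[S(\gamma+\zeta)\big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\Big(\tfrac12|\dot\zeta|^2-R(t,\zeta)\Big)dt-\big[\Sigma(t,\zeta(t))\big]_{t_0}^{t_1}.\tag{2}$$
For the lower bound, take $\zeta$ affine, equal to $h$ at time $t$ and to $0$ at time $t+1$. For the upper bound, take $\zeta$ affine, equal to $0$ at time $t-s$ and to $h$ at time $t$.

(c) A ray starts at every point, so the lower bound in (b) gives the convexity, and $\dot\gamma(t)\in\partial S(\gamma(t))$. For $t>0$ the two bounds show that $S$ is differentiable at $\gamma(t)$, with $u(\gamma(t))=\dot\gamma(t)$. Differentiating the equality that defines a ray gives $H(\gamma,\dot\gamma)=E$.

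Rays therefore have uniformly bounded velocity and acceleration. Modulo lattice translations, they form a compact set in $C^1_{\rm loc}$. So the set of their initial data is compact, and so is each $K_s$. The set of initial data contains the graph of $u$, and each of its points is a limit of $(\gamma(t),u(\gamma(t)))$ as $t\downarrow0$. Hence it equals $\Gamma$. The formula for $\partial S$ follows from §1.4.

(d) Concatenate $\gamma$ with a ray segment of duration $s$ ending at $\gamma(0)$. The result is a ray, so $\Sigma(0,h)\le C_s|h|^2$. Now use (2) with $\zeta\equiv h$, and the lower bound on $\Sigma(T,h)$. ∎

**Lemma 2.** *For $x\in K_s$ and all $y$,*
$$|S(y)-S(x)-u(x)\cdot(y-x)|\le C_s|y-x|^2,\qquad |u(y)-u(x)|\le C_s|y-x|,\tag{3}$$
*the second inequality holding wherever $u(y)$ exists. Let $\tilde u$ be a periodic Lipschitz extension of $u|_{K_s}$. The only ray from $x\in K_s$ is the integral curve of $\tilde u$, and it stays in $K_s$. The set $K$ has full measure.*

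*Proof.* The first inequality is Lemma 1(b). It follows that the convex function
$$f(y)=S(y)-S(x)-u(x)\cdot(y-x)+\tfrac\lambda2|y-x|^2$$
satisfies $0\le f\le C_s|y-x|^2$. Hence $|\nabla f(y)|\,|y-x|\le\sup_{B(y,|y-x|)}f\le4C_s|y-x|^2$, which gives the second inequality.

The sets $K_s$ decrease as $s$ increases. By concatenation, a ray from $K_s$ stays in $K_s$. It therefore solves $\dot\gamma=\tilde u(\gamma)$, and is unique.

Since $\dot\gamma\in\partial S(\gamma)$, any two rays satisfy $(\dot\gamma_1-\dot\gamma_2)\cdot(\gamma_1-\gamma_2)\ge-\lambda|\gamma_1-\gamma_2|^2$. So $\gamma(s)\mapsto\gamma(0)$ is a well-defined $e^{\lambda s}$-Lipschitz map of $K_s$ onto $\mathbb T^n$. Thus $|K_s|\ge e^{-n\lambda s}|\mathbb T^n|$. Let $s\downarrow0$. ∎

On $K_s$, then, $X_t$ is the restriction of the bi-Lipschitz flow of $\tilde u$. This justifies the definition of $\mathcal T_t$. If $a$ vanishes outside $K_s$, then $b(t)=\mathcal T_ta$ is the usual half-density transport by that flow. It is continuous in $t$ with values in $L^2$, and it solves
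$$\partial_tb+\operatorname{div}(\tilde ub)=\tfrac12(\operatorname{div}\tilde u)\,b.\tag{4}$$

The Cauchy–Lipschitz theorem does not apply to (1), so forward invariance of $\Gamma$ needs a separate proof.

**Lemma 3.** *Every solution $q$ of (1) satisfies*
$$\operatorname{dist}(\dot q(t),\Gamma_{q(t)})\le e^{\lambda t}\operatorname{dist}(\dot q(0),\Gamma_{q(0)}).$$
*If $(q(0),\dot q(0))\in\Gamma$, then $q$ is a ray.*

*Proof.* Let $D(t)=\frac12\operatorname{dist}(\dot q(t),\Gamma_{q(t)})^2$. The function $f=S\circ q$ is locally semiconvex, because $S$ is Lipschitz and semiconvex and $q\in C^{1,1}$. Its right derivative $f'_+(t)=\max_{p\in\Gamma_{q(t)}}p\cdot\dot q(t)$ is therefore right-continuous. Since $H=E$ on $\Gamma$,
$$D=\tfrac12|\dot q|^2-V(q)+E-f'_+.\tag{5}$$

Fix $t$ in a bounded interval. Choose a ray $\gamma$ from $q(t)$ with $\frac12|\dot q(t)-\dot\gamma(0)|^2=D(t)$, and put $\zeta(\tau)=q(t+\tau)-\gamma(\tau)$ for $0\le\tau\le1$.

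Since $\zeta(0)=0$ and $\ddot\zeta$ is bounded, we have $\zeta=O(\tau)$ and $\dot\zeta=\zeta/\tau+O(\tau)$. Both curves solve (1), so semiconvexity gives $\ddot\zeta\cdot\zeta\le\kappa|\zeta|^2$. Hence $\ddot\zeta\cdot\dot\zeta\le C\tau$, and
$$\tfrac12|\dot\zeta(\tau)|^2\le D(t)+C\tau^2,\qquad \tfrac12|\zeta(\tau)|^2\le\tau^2D(t)+C\tau^3.$$
By (5), the identity in (2), and Lemma 1,
$$\int_t^{t+\tau}D=\int_0^\tau\Big(\tfrac12|\dot\zeta|^2-R(\cdot,\zeta)\Big)-\Sigma(\tau,\zeta(\tau))\le\tau D(t)+\lambda\tau^2D(t)+C\tau^3.$$
Equivalently,
$$\frac2{\tau^2}\int_0^\tau\big(D(t+\tau')-D(t)\big)d\tau'\le2\lambda D(t)+C\tau .$$
Letting $\tau\to0$ gives $D'\le2\lambda D$ in distributions. By right-continuity, $e^{-2\lambda t}D(t)$ is nonincreasing on $[0,\infty)$. If $D(0)=0$, then $D\equiv0$, and (5) says that $q$ is a ray. ∎

## 3. Proof of Theorem 4

Write $W_t=W_{\psi_\hbar(t)}$, and use subscripts $\pm$ for evaluation at $x\pm\hbar z/2$. The Schrödinger equation gives
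$$\frac d{dt}W_t(\phi)=W_t(\xi\cdot\nabla_x\phi)-i\iint\hat\phi(x,z)\,\frac{V_+-V_-}\hbar\,\psi_+\overline{\psi_-}\,dz\,dx.\tag{6}$$
The main task is to show that, on time average, no mass sits where $\nabla V$ oscillates at scale $\hbar$.

**Step 0: compactness.** Take a real $\chi\in C_c^\infty(\mathbb R^n_\xi)$ equal to $1$ on $\operatorname{supp}\mu_0$. Then
$$\|(1-\chi(-i\hbar\nabla))\psi_\hbar(0)\|^2=1-W_0(2\chi-\chi^2)\to0.$$
We may thus replace the data by their normalized truncations. Since $\|H_\hbar\psi_\hbar(t)\|$ is conserved, we then have $\|\hbar^2\Delta\psi_\hbar(t)\|\le C$ for all $t$.

By (6), the functions $t\mapsto W_t(\phi)$ are equi-Lipschitz. Along a subsequence, $W_t\to\mu_t$ locally uniformly in $t$. The $\mu_t$ are narrowly continuous probability measures with bounded fourth moments. The $H^2$ bound also implies that
$$\rho_\hbar=|\psi_\hbar|^2,\qquad Q_\hbar=\hbar^2\operatorname{Re}(\nabla\psi_\hbar\otimes\nabla\overline{\psi_\hbar})$$
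are bounded in $L^1$ and converge weakly as measures, for each $t$, to the $x$-marginals of $\mu_t$ and $(\xi\otimes\xi)\mu_t$.

**Step 1: velocities are tangent to the singularities.** Let
$$\Omega_r(x,\xi)=\max\{\xi\cdot(F-F'):F,F'\in\partial V(\bar B_r(x))\}.$$
By upper semicontinuity, $\Omega_r\downarrow\Omega_0=V'(x;\xi)+V'(x;-\xi)$ as $r\downarrow0$. We claim that
$$\Omega_0=0\qquad \mu_t\,dt\text{-almost everywhere}.\tag{7}$$
For conical potentials, tangency properties of this kind appear in [FGL, C].

The current $J_\hbar=\hbar\operatorname{Im}(\overline{\psi_\hbar}\nabla\psi_\hbar)$ is bounded in $L^1$ and satisfies
$$\partial_tJ_\hbar+\operatorname{div}Q_\hbar=-\rho_\hbar\nabla V+\tfrac{\hbar^2}4\nabla\Delta\rho_\hbar.$$
Test this equation with $\nabla V_\delta$ and let $\hbar\to0$. Since $|\nabla V_\delta|\le\operatorname{Lip}V$, we obtain, uniformly in $\delta$,
$$\int_0^T\!\!\int\big(\xi\cdot D^2V_\delta(x)\xi+\kappa|\xi|^2\big)\,d\mu_t\,dt\le C_T.$$
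The integrand is nonnegative. As $\delta\to0$,
$$\delta\,\xi\cdot D^2V_\delta(x)\xi=\int\frac{V(x+\delta y)-V(x)}\delta\,(\xi\cdot\nabla)^2\eta(y)\,dy\longrightarrow\big\langle(\xi\cdot\nabla_y)^2V'(x;\cdot),\eta\big\rangle .$$
By Fatou's lemma, this limit vanishes $\mu_t\,dt$-almost everywhere.

The function $V'(x;\cdot)$ is convex, and $\eta>0$ near $0$. So whenever the limit vanishes, $V'(x;\cdot)$ is affine in the direction $\xi$ near $0$. By homogeneity $V'(x;\xi)+V'(x;-\xi)=0$, which proves (7).

**Step 2: no concentration at scale $\hbar$.** Let $\omega_r(x)=\operatorname{diam}\partial V(\bar B_r(x))$. We claim that, for fixed $L$ and $T$,
$$\int_0^T\!\!\int\rho_\hbar\,\omega_{L\hbar}\,dx\,dt\to0.\tag{8}$$

Let $f$ be smooth and convex, with $f(0)=0$ and $\nabla f(0)=0$. Convexity, subharmonicity and the inequality $f(y)\le y\cdot\nabla f(y)$ give
$$r\sup_{B_r}|\nabla f|\le\sup_{B_{2r}}f\le Cr^{1-n}\int_{\partial B_{3r}}f\le Cr^{2-n}\int_{B_{3r}}\Delta f .$$
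Applying this, by approximation, to $V+\frac\kappa2|x|^2$ minus an affine function yields
$$\omega_r\le Cr\,(\Delta V_{8r}+n\kappa+1).$$
It therefore suffices to prove $\hbar\iint\rho_\hbar\Delta V_{8L\hbar}\to0$.

Fix $\delta>0$ and set $p_\hbar=\nabla V_{8L\hbar}-\nabla V_\delta$. Integration by parts and the Cauchy–Schwarz inequality give
$$\Big|\hbar\iint\rho_\hbar\Delta V_{8L\hbar}\Big|\le2\sqrt T\Big(\iint Q_\hbar(p_\hbar,p_\hbar)\Big)^{1/2}+\frac{C_T\hbar}\delta.\tag{9}$$
Take a finite smooth partition of unity $\chi_k$ subordinate to balls $B_\delta(x_k)$. Put
$$\mathcal C_k=\operatorname{conv}\partial V(\bar B_{2\delta}(x_k)),\qquad \mathcal Z_k=\mathcal C_k-\mathcal C_k.$$
When $8L\hbar\le\delta$, we have $p_\hbar\in\mathcal Z_k$ on $B_\delta(x_k)$.

Among the bases of $\operatorname{span}\mathcal Z_k$ contained in the compact set $\mathcal Z_k$, choose one, $(p_{k,i})_i$, of maximal volume. By Cramer's rule, every element of $\mathcal Z_k$ has coordinates of modulus at most $1$ in this basis. Hence
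$$Q_\hbar(p_\hbar,p_\hbar)\le n\sum_{k,i}\chi_k\,Q_\hbar(p_{k,i},p_{k,i}).$$
On $B_\delta(x_k)$ we have $|\xi\cdot p_{k,i}|\le\Omega_{3\delta}(x,\xi)$. Therefore
$$\limsup_{\hbar\to0}\iint Q_\hbar(p_\hbar,p_\hbar)\le n^2\int_0^T\!\!\int\Omega_{3\delta}^2\,d\mu_t\,dt .$$
The right side tends to $0$ with $\delta$, by (7) and dominated convergence. Together with (9), this proves (8).

**Step 3: the limiting force.** By (8) and a diagonal argument, we can choose $\ell=\ell_\hbar\to0$ such that $\ell/\hbar\to\infty$ and $\int_0^T\!\int\rho_\hbar\,\omega_{2\ell}\to0$ for every $T$. Put $F_\hbar=\nabla V_\ell$. Then $F_\hbar$ is uniformly bounded and $\hbar\|\nabla F_\hbar\|_\infty\to0$.

For $|z|\le\ell/\hbar$,
$$\Big|\frac{V_+-V_-}\hbar-z\cdot F_\hbar(x)\Big|\le|z|\,\omega_\ell(x)\le|z|\,\omega_{2\ell}(x\pm\hbar z/2).$$
For all other $z$, the left side is at most $C|z|$. Since $2|\psi_+\psi_-|\le|\psi_+|^2+|\psi_-|^2$ and $\hat\phi$ decays rapidly, (6) becomes
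$$\frac d{dt}W_t(\phi)=W_t(\xi\cdot\nabla_x\phi)-W_t(F_\hbar\cdot\nabla_\xi\phi)+o(1)\quad\text{in }L^1_{\rm loc}(dt).\tag{10}$$
We have $|W_t(F_\hbar g)|\le C[g]_0$. So, along a further subsequence, $F_\hbar W_t\,dt$ converges to a vector-valued distribution $\mathcal F$ in $(t,x,\xi)$.

Fix $p\in\mathbb R^n$ and $k\in C^\infty(\mathbb T^n)$ with $k(x)>V'(x;p)$ everywhere. The function $V'(\cdot\,;p)$ is upper semicontinuous, so $c_\hbar=k-p\cdot F_\hbar\ge0$ for small $\hbar$. For real $g\in C_c^\infty$, the formula defining $\mathrm{Op}$ gives
$$\|\mathrm{Op}(c_\hbar g)-c_\hbar\mathrm{Op}(g)\|+\|\mathrm{Op}(c_\hbar g)-\mathrm{Op}(g)c_\hbar\|\le\hbar\|\nabla c_\hbar\|_\infty[g]_1\to0 .$$
Apply this to $g$ and to $g^2$, and use $\mathrm{Op}(g^2)=\mathrm{Op}(g)^2+O(\hbar)$. We get
$$\mathrm{Op}(c_\hbar g^2)=\mathrm{Op}(g)\,c_\hbar\,\mathrm{Op}(g)+o(1)\ge-o(1).$$
Every nonnegative test function $\phi$ is a $C_c^\infty$ limit of squares $(\theta\sqrt{\phi+\epsilon})^2$, where $\theta$ is a cutoff equal to $1$ on $\operatorname{supp}\phi$. Consequently
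$$p\cdot\mathcal F\le k\,\mu_t\,dt.$$

Taking $k$ constant and using $\pm p$ shows that $\mathcal F=F\,\mu_t\,dt$ for a bounded Borel function $F(t,x,\xi)$. For each $p\in\mathbb Q^n$, the function $V'(\cdot\,;p)$ is the infimum of countably many functions $k$ as above. Hence, almost everywhere, $p\cdot F\le V'(x;p)$ for all rational $p$. This means $F(t,x,\xi)\in\partial V(x)$.

Passing to the limit in (10) gives
$$\partial_t\mu_t+\operatorname{div}_x(\xi\mu_t)-\operatorname{div}_\xi(F\mu_t)=0.$$
The superposition principle provides $\Pi$. By Fubini's theorem, $\Pi$-almost every curve solves (1). ∎

## 4. Proof of Theorem 1

**(a)** Write $a=a_\hbar$, $\rho=|a|^2$ and $h=\hbar z/2$. First,
$$\|a(\cdot+h)\bar a(\cdot-h)-\rho\|_1\le2|h|\,\|\nabla a\|_2.$$
Next, the two numbers $S(x\pm h)-S(x)\mp h\cdot u(x)+\frac\lambda2|h|^2$ are nonnegative. The modulus of their difference is at most their sum, so
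$$|S(x+h)-S(x-h)-2h\cdot u(x)|\le v(x+h)+v(x-h)-2v(x)+\lambda|h|^2 .$$
A discrete integration by parts gives
$$\int\rho\,\big(v(\cdot+h)+v(\cdot-h)-2v\big)=-\int\big(\rho(\cdot+h)-\rho\big)\big(v(\cdot+h)-v\big)\le2|h|^2\|\nabla v\|_\infty\|\nabla a\|_2 .$$
Combining these estimates,
$$\|\psi_+\overline{\psi_-}-\rho\,e^{iz\cdot u}\|_{L^1(dx)}\le C(1+|z|)^2\,\hbar\|a\|_{H^1}.$$
Integration against $\hat\phi$ proves the estimate in (a).

Thus the initial Wigner measures are the limits of $(\mathrm{id},u)_\#(|a_\hbar|^2dx)$. They are probability measures on the compact set $\Gamma$, with $x$-marginal $m$.

Conversely, consider the measures $(\mathrm{id},u)_\#(\rho\,dx)$ with $\rho$ a smooth positive probability density. They form a convex set. Since $u$ is continuous on its domain, the closure of this set contains every $\delta_{(x,u(x))}$. It therefore contains every probability measure on $\Gamma$. Given approximating densities $\rho_k$, take $a_\hbar=\sqrt{\rho_{k(\hbar)}}$, with $k(\hbar)\to\infty$ so slowly that $\hbar\|a_\hbar\|_{H^1}\to0$.

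**(b)** By (a), we may extract a subsequence whose initial Wigner measure is carried by $\Gamma$, and apply Theorem 4. By Lemma 3, $\Pi$-almost every curve is a ray. For $t>0$, a ray satisfies
$$\gamma(t)\in K_t,\qquad \dot\gamma(t)=u(\gamma(t)),\qquad \gamma(t+t')=X_{t'}(\gamma(t)).$$
This gives the remaining assertions.

**(c)** Under the hypothesis, $m$ determines $\Pi$, so all subsequential limits agree. At a point with only one ray, $\Gamma_x$ is a singleton, so $S$ is differentiable there. Thus the formula also holds at $t=0$. The two sufficient conditions follow from Lemma 2 and from the Cauchy–Lipschitz theorem, respectively.

**(d)** This is the usual Egorov argument combined with (a). Let $\Phi^t$ be the Hamiltonian flow. Taylor expansion in (6) gives
$$\Big|\frac d{d\tau}W_\tau(\phi\circ\Phi^{t-\tau})\Big|\le C\hbar\,[\phi\circ\Phi^{t-\tau}]_2.$$
By conservation of energy, the functions $\phi\circ\Phi^t$ are supported in a fixed compact set. Their derivatives of order at most $n+3$ grow at most exponentially in $t$. Hence $[\phi\circ\Phi^t]_2\le C_\phi e^{Ct}$. Integrate in $\tau$ and apply (a) to $\phi\circ\Phi^t$. ∎

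## 5. Proof of Theorem 2

Since $G_\hbar(t)$ and $\mathcal T_t$ are isometries and $K$ has full measure, we may assume that $a$ is bounded and vanishes outside some $K_s$. Then $b(t)=\mathcal T_ta$ is uniformly bounded on $[0,T]$, is supported in $X_t(K_s)\subset K_s$, and solves (4).

Fix $\epsilon\in(0,1]$ and put
$$r=\sqrt\hbar,\qquad\delta=\epsilon r,\qquad\Psi(t)=b_\delta(t)\,e^{i(S_\delta-Et)/\hbar}.$$
Constants below may depend on $V,S,a,s,T$, but not on $\epsilon$ or $\hbar$. The symbol $o(1)$ refers to $\hbar\to0$ with $\epsilon$ fixed, uniformly on $[0,T]$.

By (3), $|S_\delta-S|\le C\delta^2$ on $K_s$. Hence
$$\|\Psi(t)-b(t)e^{i(S-Et)/\hbar}\|_2\le C\epsilon^2+o(1).\tag{11}$$

**Step 1: the residual.** Mollifying the identity $\frac12|u|^2+V=E$ gives $E=\frac12(|u|^2)_\delta+V_\delta$. A direct computation then yields
$$\Big(\partial_t+\frac i\hbar H_\hbar\Big)\Psi=\mathcal R\,e^{i(S_\delta-Et)/\hbar}+\frac i\hbar(V-V_\delta)\Psi,\tag{12}$$
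where
$$\mathcal R=\Big(\partial_t+u_\delta\cdot\nabla+\tfrac12\operatorname{div}u_\delta\Big)b_\delta-\frac{i\hbar}2\Delta b_\delta-\frac i{2\hbar}\big((|u|^2)_\delta-|u_\delta|^2\big)b_\delta .$$
We claim that
$$\|\mathcal R(t)\|_2\le C\epsilon^2+o(1).\tag{13}$$

On the $\delta$-neighbourhood of $K_s$, which contains the support of $b_\delta$, (3) implies
$$|u_\delta-\tilde u|\le C\delta,\qquad|\nabla u_\delta|\le C,\qquad0\le(|u|^2)_\delta-|u_\delta|^2\le C\delta^2 .$$
So the last term of $\mathcal R$ has norm at most $C\epsilon^2$.

The set $\{b(t):0\le t\le T\}$ is compact in $L^2$. Hence
$$\|b_\delta-b\|_2+\delta\|\nabla b_\delta\|_2+\delta^2\|\Delta b_\delta\|_2=o(1).$$
In particular $\hbar\Delta b_\delta$ and $(u_\delta-\tilde u)\cdot\nabla b_\delta$ are $o(1)$ in $L^2$. By (4) and Friedrichs' lemma, so is $(\partial_t+\tilde u\cdot\nabla+\frac12\operatorname{div}\tilde u)b_\delta$.

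It remains to treat $(\operatorname{div}u_\delta-\operatorname{div}\tilde u)b_\delta$. For $x\in K_s$, the field $u-\tilde u$ vanishes on $K_s$ and is $O(\delta)$ on $B_\delta(x)$. Thus
$$|\operatorname{div}(u-\tilde u)_\delta(x)|\le C\delta^{-n}|B_\delta(x)\setminus K_s|,$$
which tends to $0$ at density points of $K_s$. So $\operatorname{div}u_\delta-\operatorname{div}\tilde u\to0$ almost everywhere on $K_s$. This difference is bounded on the $\delta$-neighbourhood of $K_s$. Dominated convergence and $\|b_\delta-b\|_2=o(1)$ now prove (13).

**Step 2: the potential along a ray.** The last term of (12) need not be bounded in $L^2$. We estimate it after integration in time. Let $\psi(t)$ be any normalized $H^2$ solution of the Schrödinger equation. We shall prove that, for $t\le T$,
$$I:=\Big|\int_0^t\big\langle\psi,\hbar^{-1}(V-V_\delta)\Psi\big\rangle\,d\tau\Big|\le C\sqrt\epsilon .\tag{14}$$

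Choose a maximal $r$-separated set $\{x_j\}_{j=1}^N$ in $K_s$, so that $N\le Cr^{-n}$. Let $\gamma_j(t)=X_t(x_j)$. Since the flow is bi-Lipschitz, the points $\gamma_j(t)$ are $cr$-separated for $t\le T$. Also, for some constant $A\ge1$, the balls $B(\gamma_j(t),Ar)$ cover $\operatorname{supp}b_\delta(t)$.

Let $R_j$ be the function $R$ of §2 for the ray $\gamma_j$, and put
$$Z_j(t,y)=r^{-2}R_j(t,ry).$$
The function $Z_j(t,\cdot)+\frac\kappa2|y|^2$ is convex and nonnegative. Let $M_j(t)$ be $1$ plus the sum of its values at the vertices of $[-6A,6A]^n$. This convex function is bounded by $M_j(t)$ on the cube, so interior estimates for convex functions apply. Together with Lemma 1(d), used at each vertex, they give
$$\|Z_j(t)\|_{W^{1,\infty}(B_{4A})}+|D^2Z_j(t)|(B_{4A})\le CM_j(t),\qquad\int_0^TM_j\,dt\le C.\tag{15}$$
Here $|D^2Z_j|$ is the total variation of the Hessian measure.

Mollification preserves affine functions. Therefore
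$$\hbar^{-1}(V-V_\delta)(\gamma_j+ry)=Y_j(t,y),\qquad Y_j:=Z_j-(Z_j)_\epsilon .$$
On $B_{2A}$, (15) gives
$$\|Y_j\|_\infty\le C\epsilon M_j,\quad\|Y_j\|_1\le C\epsilon^2M_j,\quad\|\nabla Y_j\|_\infty\le CM_j,\quad\|\nabla Y_j\|_1\le C\epsilon M_j .$$
Interpolating between $L^1$ and $L^\infty$,
$$\epsilon^{-1}\|Y_j\|_{L^2(B_{2A})}+\|\nabla Y_j\|_{L^2(B_{2A})}\le C\sqrt\epsilon\,M_j(t).\tag{16}$$

**Step 3: the solution along a ray.** Define
$$w_j(t,y)=r^{n/2}\psi(t,\gamma_j+ry)\exp\Big(-\frac i\hbar\big(S(\gamma_j)-Et+r\dot\gamma_j\cdot y\big)\Big).$$
Using $\frac d{dt}S(\gamma_j)=|\dot\gamma_j|^2$, $H(\gamma_j,\dot\gamma_j)=E$ and $r^2=\hbar$, one finds
$$i\partial_tw_j=-\tfrac12\Delta w_j+Z_jw_j.$$
Choose $\chi\in C_c^\infty(B_{3A})$ equal to $1$ on $B_{2A}$. Then
$$\big(i\partial_t+\tfrac12\Delta\big)(\chi w_j)=Z_j\chi w_j+\nabla\chi\cdot\nabla w_j+\tfrac12(\Delta\chi)w_j.$$
The last two terms have $H^{-1}(\mathbb R^n)$ norm at most $C\|w_j\|_{L^2(B_{3A})}$.

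In the first term we may multiply $Z_j$ by a cutoff that equals $1$ on $B_{3A}$ and is supported in $B_{4A}$. By (15), the resulting multiplier has norm at most $CM_j(t)$ on $H^1$, and hence on $H^{-1}$.

The free Schrödinger group is unitary on $H^{-1}$. Duhamel's formula, Gronwall's lemma and $\int_0^T M_j\le C$ therefore give
$$\beta_j:=\sup_{t\le T}\|\chi w_j(t)\|_{H^{-1}}\le C\Big(\|w_j(0)\|_{L^2(B_{3A})}+\|w_j\|_{L^2([0,T]\times B_{3A})}\Big).$$
At each time the balls $B(\gamma_j(t),3Ar)$ have bounded overlap, and $\|\psi(t)\|_2=1$. Hence
$$\sum_j\beta_j^2\le C.\tag{17}$$

**Step 4: summation.** Take $0\le\theta\in C_c^\infty(B_{2A})$ equal to $1$ on $B_A$, and set
$$\theta_j(t,x)=\frac{\theta((x-\gamma_j(t))/r)}{\max\{1,\sum_k\theta((x-\gamma_k(t))/r)\}}.$$
These functions sum to $1$ on $\operatorname{supp}b_\delta(t)$, and $|\nabla\theta_j|\le C/r$. Changing variables,
$$I=\Big|\sum_jr^{n/2}\int_0^t\!\!\int\overline{\chi w_j}\;Y_j\,g_j\,dy\,d\tau\Big|,$$
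where
$$g_j=(\theta_jb_\delta)(\gamma_j+ry)\,\exp\Big(\frac i\hbar\big(S_\delta(\gamma_j+ry)-S(\gamma_j)-r\dot\gamma_j\cdot y\big)\Big).$$

The function $g_j$ is supported in $B_{2A}$. The $y$-gradient of the phase in this exponential is $(u_\delta(\gamma_j+ry)-u(\gamma_j))/r$, which is bounded there by (3). Since $b$ is bounded, we get $|g_j|\le C$ and $|\nabla_yg_j|\le C/\epsilon$. Thus (16) yields $\|Y_jg_j\|_{H^1}\le C\sqrt\epsilon\,M_j$. By (15) and (17),
$$I\le C\sqrt\epsilon\;r^{n/2}\sum_j\beta_j\le C\sqrt\epsilon\,(r^nN)^{1/2}\Big(\sum_j\beta_j^2\Big)^{1/2}\le C\sqrt\epsilon .$$
This is (14).

**Step 5: conclusion.** We have
$$\langle\psi(t),\Psi(t)-U_\hbar(t)\Psi(0)\rangle=\int_0^t\Big\langle\psi,\Big(\partial_t+\frac i\hbar H_\hbar\Big)\Psi\Big\rangle d\tau .$$
The possible values of $\psi(t)$ are dense in the unit sphere. So (12)–(14) give
$$\|\Psi(t)-U_\hbar(t)\Psi(0)\|_2\le C\sqrt\epsilon+o(1).$$
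Combining this with (11) at times $0$ and $t$,
$$\limsup_{\hbar\to0}\ \sup_{0\le t\le T}\|G_\hbar(t)a-\mathcal T_ta\|_2\le C\sqrt\epsilon.$$
Letting $\epsilon\to0$ proves the first assertion.

Now let $a\in L^2$ be arbitrary. Since $G_\hbar(-t)=G_\hbar(t)^*$, we have $G_\hbar(-t)a\rightharpoonup\mathcal T_t^*a$. By unitarity, the convergence is strong exactly when $\|\mathcal T_t^*a\|=\|a\|$. This holds exactly when $a$ lies in the range $L^2(X_t(K))$ of the isometry $\mathcal T_t$. ∎

## 6. Proof of Theorem 3

For fixed $b\in L^2$ and Lipschitz $S$, the Wigner measure of $be^{iS/\hbar}$ is
$$|b(x)|^2\,\delta(\xi-u(x))\,dx.\tag{18}$$
This known fact [LP] follows from Rademacher's theorem, continuity of translations in $L^2$, and dominated convergence.

**(a)** Let $a=(2\pi)^{-n/2}$, and suppose $a_\hbar(t)=G_\hbar(t)a\to b(t)$ locally uniformly in $t\ge0$. Then $b$ is continuous with values in $L^2$, and $b(0)=a$. For real $\varphi\in C^\infty(\mathbb T^n)$, the weak form of the Schrödinger equation reads
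$$i\hbar\frac d{dt}\int a_\hbar\varphi=\int\Big(\tfrac12(u-i\hbar\nabla)a_\hbar\cdot(u+i\hbar\nabla)\varphi+(V-E)a_\hbar\varphi\Big).$$
By conservation of energy, $\hbar\nabla a_\hbar$ is bounded in $L^2$. It tends to $0$ in distributions, hence weakly in $L^2$. Integrating in time and letting $\hbar\to0$ gives
$$\int_0^t\!\!\int(H(x,u)-E)\,b\,\varphi\,dx\,d\tau=0.$$
Differentiating at $t=0$ shows that $H(x,u)=E$ almost everywhere.

By Jensen's inequality, $\frac12|u_\delta|^2\le E-V_\delta$. Hence $u_\delta(q)\cdot\dot q\le\frac12|\dot q|^2-V_\delta(q)+E$ along any curve. Integrating and letting $\delta\to0$ proves domination.

By (18), the Wigner measure at time $t$ is $|b(t)|^2\delta(\xi-u)\,dx$. Let $\Pi$ be given by Theorem 4. By Fubini's theorem, for $\Pi$-almost every $q$ and almost every $t$, the phase $S$ is differentiable at $q(t)$, with $\dot q=u(q)$ and $H(q,\dot q)=E$. Then
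$$\frac d{dt}S(q)=|\dot q|^2=\tfrac12|\dot q|^2-V(q)+E,$$
so $q$ is a ray. Since $q(0)$ is uniformly distributed, the origins of these rays are dense. Their velocities and accelerations are uniformly bounded, so by compactness a ray starts at every point. Thus $S$ is of positive type.

Suppose the convergence also holds for $t\le0$. By complex conjugation, $-S$ is of positive type too. Then $S$ and $-S$ are both semiconvex, so $S\in C^{1,1}$.

Conversely, let $S$ be a $C^{1,1}$ solution. Then $\pm S$ satisfy domination as above, and the integral curves of $\pm\nabla S$ are rays for $\pm S$. Theorem 2 therefore applies in both time directions.

**(b)** Let $n=1$, $P=E=0$ and $\beta=(1+\alpha)/2<1$. Define periodic functions by
$$V(x)=-\tfrac12|\sin(x/2)|^{1+\alpha},\qquad S(x)=-\int_0^{|x|}\sin^\beta(y/2)\,dy\qquad(|x|\le\pi).$$
Then $V\in C^{1,\alpha}$ and $H(x,u)=0$ almost everywhere, so domination holds.

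Consider a $C^1$ curve with $(q,\dot q)\in\Gamma$ at all times. Its distance $d$ to $2\pi\mathbb Z$ satisfies $\dot d=-\sin^\beta(d/2)$ almost everywhere. So the curve reaches $0\in\mathbb T$ by the time
$$t_*=\int_0^\pi\sin^{-\beta}(y/2)\,dy<\infty,$$
and stays there. Such curves start at every point and are rays. Hence $S$ is of positive type.

The conclusion of Theorem 4 also holds for this $V$, with $\ddot q=-V'(q)$ in place of (1). Indeed, Step 0 is unchanged, and for $V\in C^1$ one can pass to the limit in (6) directly.

Let $\psi_\hbar(0)=(2\pi)^{-1/2}e^{iS/\hbar}$, and let $\mu_t$ be its Wigner measures along a subsequence. The preceding two paragraphs show:
$$\text{if }\mu_t(\Gamma)=1\text{ for all }t\in[0,t_*],\text{ then }\mu_{t_*}=\delta_{(0,0)}.\tag{19}$$

Suppose $G_\hbar(t)1$ converged in $L^2$ for every $t\in[0,t_*]$. By (18), each $\mu_t$ would be carried by $\Gamma$ and have an absolutely continuous $x$-marginal. This contradicts (19).

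Finally, suppose that all Wigner measures of all admissible families were carried by $\Gamma$ at positive times. Then $\mu_{t_*}=\delta_{(0,0)}$ by (18) and (19). The energy of $\psi_\hbar$ is $0$, so
$$\|\hbar\partial_x\psi_\hbar(t_*)\|^2=-2\int V|\psi_\hbar(t_*)|^2=\|u\,\psi_\hbar(t_*)\|^2\longrightarrow0 .$$
Hence $\tilde a_\hbar=e^{-iS/\hbar}\,\overline{\psi_\hbar(t_*)}$ is admissible. By time reversal,
$$U_\hbar(t_*)(\tilde a_\hbar e^{iS/\hbar})=\overline{\psi_\hbar(0)}.$$
The Wigner measure of the right side is $(2\pi)^{-1}\delta(\xi+u(x))\,dx$, which gives $\Gamma$ mass zero. This is a contradiction. ∎
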